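\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\un}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\nuh}{{\rm NUH}}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cG}{\mathscr G}
\newcommand{\cI}{\mathscr I}
\newcommand{\kt}{\mathfrak t}
\newcommand{\kp}{\mathfrak p}
\newcommand{\defn}[1]{\medskip\noindent{\sc #1:}}

\title[A short construction of symbolic dynamics for flows]{A short construction of symbolic dynamics\\ for non-uniformly hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

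\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Lima, Mongez and Nascimento: for each $\chi>0$, a flow with positive speed on a closed manifold of any dimension has a H\"older coding by a locally compact topological Markov flow, which captures all $\chi$--hyperbolic measures and is finite-to-one on its regular set. The proof uses neither invariant manifolds nor Markov partitions. The inverse theorem is reduced to telescoping sums, and the fibres are made finite by keeping only the lexicographically minimal codes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many applications of symbolic dynamics need one finite-to-one coding that serves all invariant measures whose exponents exceed a given threshold. For flows with positive speed in arbitrary dimension, such a coding was constructed by Lima, Mongez and Nascimento \cite{LMN}. This paper proves their theorem by a much shorter route.

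Throughout, $M$ is a closed smooth manifold, $X$ is a $C^{1+\beta}$ vector field on $M$ without zeros ($\beta>0$), and $\vf=\{\vf^t\}_{t\in\R}$ is its flow.

\defn{$\chi$--hyperbolic measure} An invariant probability measure for which, at almost every point, every Lyapunov exponent transverse to $X$ has modulus larger than $\chi$.

\begin{maintheorem}
Given $\chi>0$, one can find a locally compact topological Markov flow $(\Sigma_r,\sigma_r)$ and a map $\pi_r:\Sigma_r\to M$, with $\pi_r\circ\sigma_r^t=\vf^t\circ\pi_r$ for every $t\in\R$, such that:
\begin{enumerate}[{\rm (1)}]
\item Both $r$ and $\pi_r$ are H\"older continuous.
\item Every $\chi$--hyperbolic measure is carried by $\pi_r[\Sigma_r^\#]$.
\item Every point of $M$ has finitely many $\pi_r$--preimages in $\Sigma_r^\#$.
\end{enumerate}
\end{maintheorem}

The symbolic terms are recalled in Section \ref{ss-prelim}. Theorem \ref{t-main} below also identifies the coded set and bounds the number of preimages. The paper \cite{LMN} has further results that are not part of its Main Theorem, such as items (4)--(8) of its Theorem 9.1 and the coding of homoclinic classes; those are not reproved here.

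The theorem belongs to the following line of work:
\begin{enumerate}[$\circ$]
\item Bowen \cite{Bow73} and Ratner \cite{Rat73} coded uniformly hyperbolic flows.
\item Sarig \cite{Sar13} coded the $\chi$--hyperbolic measures of surface diffeomorphisms. Higher dimensions are due to Ben Ovadia \cite{BO18,BO21} and, for maps with singularities, to Araujo, Lima and Poletti \cite{ALP}.
\item For three dimensional flows, Lima and Sarig \cite{LS} coded a given measure, and Buzzi, Crovisier and Lima \cite{BCL} coded all $\chi$--hyperbolic measures at once. The latter result was carried to every dimension in \cite{LMN}.
\item Li and Liu \cite{LL}, and Buzzi, Crovisier, Lima, Luo and Yang \cite{BCLLY}, have recently allowed $X$ to vanish, a case we do not consider. Both papers combine a rescaling with the scheme of \cite{BCL,LMN}.
\end{enumerate}
The non-uniform constructions in this list all pass through Pesin charts, graph transforms and a Bowen--Sina{\u\i} refinement. We know of no earlier proof of the Main Theorem that avoids them.

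\subsection{Method of proof}

We keep the plan of Sarig \cite{Sar13}: code by pseudo-orbits, prove that this coding is locally finite (the \emph{inverse theorem}), and then make it finite-to-one. The steps are carried out as follows.
\begin{enumerate}[(1)]
\item We attach to a point two Lyapunov seminorms $S,U$ and two tempering integrals $R^+,R^-$. Each satisfies an exact affine recursion along orbits. Symbols are points of $M$, and $x\to y$ is an edge when the data of $\vf^1(x)$ and of $y$ are very close. There are no global sections, double charts or greedy conditions.
\item One contraction on a space of sequences gives shadowing, H\"older continuity and expansiveness.
\item Along the orbit that shadows a pseudo-orbit, the four recursions hold with errors much smaller than their additive terms. Summing them proves the inverse theorem, with no loss in $\chi$. This replaces the improvement lemma and the auxiliary exponents $\chi'<\chi$ of \cite[Section 6]{LMN}.
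\item The codes of a point are the bi-infinite paths of a graph that is finite over each bounded time interval. We keep the paths whose finite pieces are all lexicographically minimal. There is at least one of them, and there are finitely many. An automaton recognizes them, and its states form the final alphabet. This replaces the refinement procedure, and it does not matter that two codes may cut the orbit at different times.
\end{enumerate}

Several ingredients have earlier sources. Defining the hyperbolic locus by summability is due to Ben Ovadia \cite{BO21}; integral Lyapunov norms, and the comparison of a code with the coded orbit itself, appear in \cite{BCL,LMN}. The additive term used in step (3) is also what drives Sarig's improvement lemma. The integrals $R^\pm$ are the classical tempering kernel \cite[Supplement]{KH}, and step (2) is the classical fixed point approach to shadowing \cite{Pil}. In step (4), the relation $\sim$ and the counting of paths with common endpoints go back to Bowen \cite{Bow78}; see also \cite{BB}. Lexicographic selection is borrowed from the theory of sofic shifts \cite{MPW} and of automatic groups \cite{Can,Eps}, and the automaton is a subset construction \cite{RS}.

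No result of these works is used. Besides calculus and basic compactness and fixed point theorems, we only need the theorems of Oseledets, Birkhoff and Poincar\'e.

\subsection{Preliminaries}\label{ss-prelim}\mbox{}

\defn{Topological Markov shift} The set $\Sigma$ of paths $\un x=\{x_n\}_{n\in\Z}$ in a countable oriented graph, with the left shift $\sigma$ and the distance $d(\un x,\un y)=\exp(-\min\{|n|:x_n\neq y_n\})$. It is \emph{locally compact} when all in-degrees and out-degrees are finite. A path is \emph{regular} if some symbol occurs at infinitely many $n>0$ and some symbol occurs at infinitely many $n<0$. The regular paths form the set $\Sigma^\#$.

\defn{Topological Markov flow} Let $r:\Sigma\to\R$ be continuous and bounded away from $0$ and $\infty$. Define $r_n$ by $r_0=0$ and $r_{n+1}-r_n=r\circ\sigma^n$ for $n\in\Z$. On $\Sigma_r=\{(\un x,t):0\le t<r(\un x)\}$, the flow $\sigma_r$ increases $t$ at unit speed, with $(\un x,r(\un x))$ identified to $(\sigma\un x,0)$. We put $\Sigma_r^\#=\{(\un x,t)\in\Sigma_r:\un x\in\Sigma^\#\}$.

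\medskip
H\"older continuity on $\Sigma_r$ refers to the \emph{Bowen--Walters metric} \cite{BW,LS}. To define it, rescale heights by $s=t/r(\un x)\in[0,1)$ and take the infimum of the lengths of chains of vertical and horizontal segments. The length of a vertical segment is its rescaled time. The horizontal segment from $(\un x,s)$ to $(\un y,s)$ has length $(1-s)d(\un x,\un y)+s\,d(\sigma\un x,\sigma\un y)$.

\subsection{Standing assumptions}

The statement does not depend on the Riemannian metric, so we embed $M$ in some $\R^\ell$ and use the Euclidean norm $|\cdot|$. A linear map defined on $T_xM$ is regarded as a matrix that vanishes on $(T_xM)^\perp$. Multiplying $X$ by a positive constant only rescales $\chi$ and $r$; we do this once, in Section \ref{ss-boxes}. Decreasing $\chi$ enlarges the class of measures, so we assume $\chi,\beta\le1$. We write $f=\vf^1$, and $a=e^{\pm c}b$ means $e^{-c}b\le a\le e^cb$.

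The letter $C$ and the symbols $O(\cdot)$ and $\asymp$ refer to positive constants that depend only on $M,X,\beta,\chi$. In particular they do not depend on the parameter $\ve>0$ of Section \ref{s-first}, which is taken small enough to satisfy finitely many inequalities involving these constants.

\section{Poincar\'e sections}

In this section we place a transverse disc through every point, and linearize the passage from one disc to another.

\subsection{Flow boxes}\label{ss-boxes}

Let $N_x$ be the orthogonal complement of $X(x)$ in $T_xM$. Let $\Pi_x:\R^\ell\to N_x$ be the orthogonal projection, and let $\psi_x$ be the restriction to $N_x$ of the exponential map of $M$. The maps $(t,\xi)\mapsto\vf^t(\psi_x(\xi))$ are $C^{1+\beta}$ uniformly in $x$, and their derivatives at the origin, $(t,\xi)\mapsto tX(x)+\xi$, are uniformly invertible. By the inverse function theorem, for some $\rho>0$ each of them is a diffeomorphism from $\{|t|\le\rho,\,|\xi|\le\rho\}$ onto a \emph{flow box}. This box contains a ball of $M$ of uniform radius around $x$, and the inverse map is uniformly $C^{1+\beta}$.

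We replace $X$ by $\frac{\rho}{20}X$, so that the range of $t$ becomes $[-20,20]$. Denote the inverse map by $(\kt_x,h_x)$, so that $p=\vf^{\kt_x(p)}(\psi_x(h_x(p)))$. The disc $D_x=\psi_x\{|\xi|\le\rho\}$ satisfies
\begin{equation}\label{e-return}
p\in D_x,\quad \vf^t(p)\in D_x,\quad |t|\le20\quad\Longrightarrow\quad t=0.
\end{equation}
In particular, no orbit has a period in $(0,20]$.

\subsection{Holonomy maps}\mbox{}

\defn{Linear Poincar\'e flow} $\Phi^t_x=\Pi_{\vf^t(x)}\circ d\vf^t_x\circ\Pi_x$.

\medskip
Since $d\vf^t$ preserves $X$, this is a cocycle. It is $\beta$--H\"older in $(t,x)\in[-2,2]\times M$, and $|\Phi^t_xv|\asymp|v|$ for $v\in N_x$ and $|t|\le2$.

\defn{Holonomy map} For $y$ near $f(x)$, let $F_{x,y}=h_y\circ f\circ\psi_x$. It maps a neighbourhood of $0\in N_x$ into $N_y$, and its local inverse is $F_{x,y}^{-1}=h_x\circ f^{-1}\circ\psi_y$.

\begin{lemma}\label{l-holonomy}
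There is $\eta_0>0$ such that, whenever $|f(x)-y|\le\eta\le\eta_0$, the map $F=F_{x,y}$ satisfies:
\begin{enumerate}[{\rm (1)}]
\item $F$ and $F^{-1}$ are $C$--Lipschitz on the balls of radius $\eta_0$ around $0$, and $|F(0)|+|F^{-1}(0)|\le C|f(x)-y|$.
\item $|F(\xi)-F(\xi')-\Phi^1_x(\xi-\xi')|\le C\eta^\beta|\xi-\xi'|$ for $|\xi|,|\xi'|\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because all the maps involved are uniformly Lipschitz. The derivative of $h_y$ at $y$ is $\Pi_y$, and that of $\psi_x$ at $0$ is the inclusion of $N_x$. Hence, for $|\xi|\le\eta$, the three factors of $dF_\xi$ given by the chain rule differ by $O(\eta^\beta)$ from $\Pi_{f(x)}$, $df_x$ and this inclusion. So $dF_\xi=\Phi^1_x+O(\eta^\beta)$ on $N_x$, which gives (2).
\end{proof}

\section{The non-uniformly hyperbolic locus}

We now define the set that will be coded, together with the parameters that measure its hyperbolicity. For $x\in M$ consider the $\Phi$--invariant families of subspaces
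\begin{align*}
N^s_x&=\Big\{v\in N_x:\int_0^\infty e^{\chi t}|\Phi^t_xv|\,dt<\infty\Big\},\\
N^u_x&=\Big\{v\in N_x:\int_0^\infty e^{\chi t}|\Phi^{-t}_xv|\,dt<\infty\Big\}.
\end{align*}
Suppose that $N_x=N^s_x\oplus N^u_x$. For $v\in\R^\ell$, write $\Pi_xv=v^s+v^u$ according to this splitting.

\defn{Lyapunov seminorms} For $v\in\R^\ell$, let
$$
S_x(v)=\int_0^\infty e^{\chi t}|\Phi^t_xv^s|\,dt,\qquad
U_x(v)=\int_0^\infty e^{\chi t}|\Phi^{-t}_xv^u|\,dt,
$$
and $\|v\|_x=\max\{S_x(v),U_x(v)\}$. Put $K(x)=1+\max_{|v|\le1}\|v\|_x$.

\medskip
Thus $|\Pi_xv|\le C\|v\|_x$ and $\|v\|_x\le K(x)|v|$. For $|t|\le2$ we have $\|\Phi^t_xv\|_{\vf^t(x)}\asymp\|v\|_x$, and so $K(\vf^t(x))\asymp K(x)$.

\defn{Parameters $R^\pm$ and $R$} With $\gamma=\beta\chi/24$, let
$$
R^\pm(x)=\int_0^\infty e^{-\gamma t}K(\vf^{\pm t}(x))\,dt,\qquad R(x)=R^+(x)+R^-(x).
$$
It follows at once that
\begin{equation}\label{e-slow}
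R(x)\ge1,\qquad K(x)\le CR(x),\qquad R(\vf^t(x))=e^{\pm\gamma|t|}R(x).
\end{equation}

\defn{The sets $\nuh$ and $\nuh^\#$} The first consists of the points $x$ with $N_x=N^s_x\oplus N^u_x$ and $R(x)<\infty$. The second consists of those $x\in\nuh$ for which $\liminf R(f^n(x))<\infty$ both as $n\to+\infty$ and as $n\to-\infty$. Both sets are $\vf$--invariant.

\begin{proposition}\label{p-measure}
Every $\chi$--hyperbolic measure is carried by $\nuh^\#$.
\end{proposition}

\begin{proof}
The cocycle $\Phi$ is the quotient of $d\vf$ by the line spanned by $X$, so its exponents lie outside $[-\chi,\chi]$. By the Oseledets theorem, for almost every $x$ the space $N_x$ is a direct sum of measurably varying subspaces, on each of which $\frac1t\log|\Phi^t_xv|$ tends to one of these exponents as $t\to\pm\infty$. Then $N^s_x$ and $N^u_x$ are the sums of the subspaces with negative and with positive exponent. So $K$ is defined almost everywhere, and is measurable.

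The function $\log K\circ f-\log K$ is bounded. By the Birkhoff theorem, $\frac1n\log K(f^n(x))$ converges almost everywhere as $n\to\pm\infty$. The limits are zero, by Poincar\'e recurrence to the sets $\{K\le k\}$. Hence $R<\infty$ almost everywhere. Recurrence to the sets $\{R\le k\}$ finishes the proof.
\end{proof}

\section{Shadowing and first coding}\label{s-first}

This section constructs a coding that has all the required properties except for the finiteness of its fibres.

\subsection{Coarse graining}

For $x\in\nuh$ let $Q(x)=\ve R(x)^{-1/\beta}$. By \eqref{e-slow},
\begin{equation}\label{e-Q}
Q\le RQ\le\ve,\qquad KQ\le C\ve,\qquad KQ^\beta\le C\ve^\beta.
\end{equation}
We compare two points of $\nuh$ through all of their data, using the distance
\begin{align*}
\Delta(x,y)={}&|x-y|+|\dim N^s_x-\dim N^s_y|+|R^+(x)-R^+(y)|+|R^-(x)-R^-(y)|\\
&+\max_{|v|\le1}|S_x(v)-S_y(v)|+\max_{|v|\le1}|U_x(v)-U_y(v)|.
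\end{align*}

\begin{lemma}\label{l-alphabet}
There is a countable set $\cA\subset\nuh$ such that:
\begin{enumerate}[{\rm (1)}]
\item {\sc Discreteness:} $\{a\in\cA:R(a)\le k\}$ is finite for every $k$.
\item {\sc Density:} For every $y\in\nuh$ there is $a\in\cA$ with $\Delta(y,a)+\Delta(f(y),f(a))<Q(y)^5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_k=\{k\le R<k+1\}$ for integers $k\ge1$. For $y\in Y_k$, the seminorms at $y$ and at $f(y)$ are uniformly Lipschitz, and all other data are bounded. By the Arzel\`a--Ascoli theorem, $Y_k$ is totally bounded for the distance in (2). Also $\inf_{Y_k}Q>0$. Take a sufficiently fine finite net in each $Y_k$, and let $\cA$ be their union.
\end{proof}

\defn{The graph $\cG$ and the shift $\Sigma$} The vertex set is $\cA$, and $x\to y$ is an edge if $\Delta(f(x),y)<Q(x)^4$. Let $\Sigma$ be the associated topological Markov shift.

\medskip
Along an edge, $|R(f(x))-R(y)|<\ve^4$, so $R(y)=e^{\pm2\gamma}R(x)$. Therefore
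\begin{equation}\label{e-edge}
Q(y)=e^{\pm\chi/12}Q(x),\qquad K(y)\asymp K(x),\qquad \dim N^s_y=\dim N^s_x.
\end{equation}
By discreteness, all degrees in $\cG$ are finite.

The next lemma is the only hyperbolic estimate of the paper. Note that its errors are measured in the Euclidean norm.

\begin{lemma}\label{l-step}
Let $x\to y$ be an edge. Let $v,w\in\R^\ell$ and $\tau\in\R$ satisfy $|w-\Phi^1_xv|=O(Q(x)^\beta|v|)$ and $\tau=1+O(Q(x))$. Then
\begin{align}
S_x(v)-e^{\chi\tau}S_y(w)&=A+O(\ve^\beta|v|),\label{e-S}\\
U_y(w)-e^{\chi\tau}U_x(v)&=B+O(\ve^\beta|v|),\label{e-U}
\end{align}
where $A\asymp|v^s|$ and $B\asymp|v^u|$, the components being taken at $x$.
\end{lemma}

\begin{proof}
With $(f(x),\Phi^1_xv,1)$ in place of $(y,w,\tau)$, both identities hold without error for
$$
A=\int_0^1e^{\chi t}|\Phi^t_xv^s|\,dt,\qquad B=\int_0^1e^{\chi t}|\Phi^{1-t}_xv^u|\,dt.
$$
Changing $f(x)$ to $y$ costs $O(Q(x)^4|v|)$. Changing $\Phi^1_xv$ to $w$ costs $O(K(x)Q(x)^\beta|v|)$. Changing $1$ to $\tau$ costs $O(K(x)Q(x)|v|)$. Now use \eqref{e-Q}.
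\end{proof}

\subsection{Shadowing}

Given $\un x\in\Sigma$, write $Q_n=Q(x_n)$, $F_n=F_{x_n,x_{n+1}}$ and $\|\cdot\|_n=\|\cdot\|_{x_n}$. For $k\in\{1,3\}$, let $\cB_k$ be the set of sequences $\un\xi$ with $\xi_n\in N_{x_n}$ and $\|\xi_n\|_n\le Q_n^k$ for all $n$. It is complete for the distance $\sup_n\|\xi_n-\xi_n'\|_n$.

\begin{proposition}\label{p-shadow}
Exactly one $\un\xi\in\cB_1$ satisfies $F_n(\xi_n)=\xi_{n+1}$ for all $n$, and it lies in $\cB_3$. If two paths agree for $|n|\le m$, their vectors $\xi_0$ differ by at most $Ce^{-\chi m/2}$.
\end{proposition}

\begin{proof}
Put $\lambda=e^{-\chi/2}$. Let $\zeta,\zeta'\in N_{x_n}$ have length $O(Q_n)$, and let $v=\zeta-\zeta'$ and $w=F_n(\zeta)-F_n(\zeta')$. By Lemma \ref{l-holonomy}, $|v|\asymp|w|$, and Lemma \ref{l-step} applies with $\tau=1$. Since $A,B\ge0$ and $|v|\le C\min\{\|v\|_n,\|w\|_{n+1}\}$, we get
\begin{equation}\label{e-contract}
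S_{x_{n+1}}(w)\le\lambda\|v\|_n,\qquad U_{x_n}(v)\le\lambda\|w\|_{n+1}.
\end{equation}
Define an operator on $\cB_1$ by
$$
(T\un\xi)_n=[F_{n-1}(\xi_{n-1})]^s+[F_n^{-1}(\xi_{n+1})]^u,
$$
with components taken at $x_n$. Both $\xi_n$ and $F_n^{-1}(\xi_{n+1})$ have length $O(Q_n)$, so \eqref{e-contract} gives
\begin{equation}\label{e-T}
\|(T\un\xi)_n-(T\un\xi')_n\|_n\le\lambda\max_{j=n\pm1}\|\xi_j-\xi_j'\|_j.
\end{equation}
Moreover $\|(T\un0)_n\|_n\le CK(x_n)Q_n^4\le C\ve Q_n^3$. For $\un\xi\in\cB_k$, it follows from \eqref{e-edge} that $\|(T\un\xi)_n\|_n\le(\lambda e^{\chi/4}+C\ve)Q_n^k\le Q_n^k$. So $T$ is a contraction of both $\cB_1$ and $\cB_3$. It has a unique fixed point in $\cB_1$, and this point is in $\cB_3$.

Every solution of $F_n(\xi_n)=\xi_{n+1}$ is fixed by $T$. Conversely, let $T\un\xi=\un\xi$, and take $\zeta=F_n^{-1}(\xi_{n+1})$ and $\zeta'=\xi_n$ above. Then $v^u=0$ at $x_n$ and $w^s=0$ at $x_{n+1}$. By \eqref{e-U},
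$$
\|w\|_{n+1}=U_{x_{n+1}}(w)\le C\ve^\beta|v|\le C\ve^\beta\|w\|_{n+1}.
$$
Hence $w=0$, that is, $\xi_{n+1}=F_n(\xi_n)$.

Finally, let $\un\xi,\un\xi'$ be the fixed points for two paths that agree for $|n|\le m$. Their operators are given by the same formula for $|n|<m$. Applying \eqref{e-T} $m$ times gives $\|\xi_0-\xi_0'\|_0\le2\lambda^m$.
\end{proof}

\subsection{First coding}\mbox{}

\defn{The maps $\pi$, $r$ and $\pi_r$} With $\un\xi$ as in Proposition \ref{p-shadow}, let
$$
\pi(\un x)=\psi_{x_0}(\xi_0)\in D_{x_0},\qquad r(\un x)=1-\kt_{x_1}(f(\pi(\un x))),\qquad \pi_r(\un x,t)=\vf^t(\pi(\un x)).
$$

\begin{proposition}\label{p-first}
The following hold.
\begin{enumerate}[{\rm (1)}]
\item $\pi$ and $r$ are H\"older continuous, $\pi(\sigma\un x)=\vf^{r(\un x)}(\pi(\un x))$, and
$$|\pi(\un x)-x_0|+|r(\un x)-1|\le CQ(x_0)^3.$$
In particular $0.9\le r\le1.1$.
\item {\sc Expansiveness:} Let $\un x\in\Sigma$ and $p_n\in M$. If $|p_n-x_n|\le Q_n^2$ and $p_{n+1}\in\vf^{[-10,10]}(p_n)$ for all $n$, then $p_n\in\vf^{[-1,1]}(\pi(\sigma^n\un x))$ for all $n$.
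\item {\sc Sufficiency:} $\pi_r[\Sigma_r^\#]\supset\nuh^\#$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This restates Proposition \ref{p-shadow}, since $\psi_{x_0}$, $f$ and $\kt_{x_1}$ are uniformly Lipschitz and $\kt_{x_1}(x_1)=0$.

\smallskip\noindent
(2) Let $\xi_n=h_{x_n}(p_n)$. Then $\|\xi_n\|_n\le CK(x_n)Q_n^2\le Q_n$ and $|\kt_{x_n}(p_n)|\le1$. So $f(\psi_{x_n}(\xi_n))=\vf^t(\psi_{x_{n+1}}(\xi_{n+1}))$ for some $|t|\le13$, which means that $F_n(\xi_n)=\xi_{n+1}$. By uniqueness, $\psi_{x_n}(\xi_n)=\pi(\sigma^n\un x)$.

\smallskip\noindent
(3) Let $y\in\nuh^\#$ and $y_n=f^n(y)$. Choose $x_n\in\cA$ approximating $y_n$ as in Lemma \ref{l-alphabet}(2). Then $R(x_n)\asymp R(y_n)$, and
$$
\Delta(f(x_n),x_{n+1})<Q(y_n)^5+Q(y_{n+1})^5\le CQ_n^5<Q_n^4.
$$
So $\un x\in\Sigma$. It is regular, by discreteness and the definition of $\nuh^\#$. By part (2) with $p_n=y_n$, the point $y$ is on the orbit of $\pi(\un x)$.
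\end{proof}

\section{Inverse theorem}

Here we show that a regular code has, up to a bounded factor, the same parameter $R$ as the point it codes. We then deduce the two properties of the first coding on which the rest of the proof depends.

\begin{theorem}[Inverse theorem]\label{t-inverse}
If $\un x\in\Sigma^\#$ and $z=\pi(\un x)$, then $z\in\nuh^\#$ and $R(z)\asymp R(x_0)$.
\end{theorem}

\begin{proof}
Let $t_n=r_n(\un x)$, $\tau_n=t_{n+1}-t_n$ and $z_n=\vf^{t_n}(z)=\pi(\sigma^n\un x)$. Given $v\in N_z$, put
$$v_n=\Phi^{t_n}_zv,\qquad S_n=S_{x_n}(v_n),\qquad U_n=U_{x_n}(v_n).$$
By Proposition \ref{p-first}(1) and the H\"older continuity of $\Phi$, Lemma \ref{l-step} applies to the edge $x_n\to x_{n+1}$ and the triple $(v_n,v_{n+1},\tau_n)$. Call $A_n,B_n$ the resulting numbers. For $1\le m\le\infty$ define
$$
J_m=\sum_{0\le n<m}e^{\chi t_n}|v_n|,\qquad J^s_m=\sum_{0\le n<m}e^{\chi t_n}A_n,\qquad J^u_m=\sum_{0\le n<m}e^{\chi t_n}B_n.
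$$
Note that $J_\infty\asymp\int_0^\infty e^{\chi t}|\Phi^t_zv|\,dt$. Since $v_n\in N_{z_n}$ and $z_n$ is close to $x_n$, we have $|\Pi_{x_n}v_n|\asymp|v_n|$. The triangle inequality then gives
\begin{equation}\label{e-triangle}
J_m\le C(J^s_m+J^u_m),\qquad J^s_m\le C(J_m+J^u_m).
\end{equation}
As $e^{\chi\tau_n}\ge1$, identity \eqref{e-U} implies $U_n+B_n\le e^{\chi\tau_n}U_{n+1}+C\ve^\beta|v_n|$. Multiply this inequality and \eqref{e-S} by $e^{\chi t_n}$, and sum. For finite $m$ we obtain
\begin{align}
S_0&=e^{\chi t_m}S_m+J^s_m+O(\ve^\beta J_m),\label{e-sumS}\\
U_0+J^u_m&\le e^{\chi t_m}U_m+C\ve^\beta J_m.\label{e-sumU}
\end{align}

\medskip\noindent
{\sc Step 1:} $\dim N^s_z\ge\dim N^s_{x_0}$.

\smallskip
The condition $U_m=0$ defines a subspace of $N_z$ of codimension at most $\dim N^u_{x_m}=\dim N^u_{x_0}$. So it holds on a subspace $E_m$ of dimension $\dim N^s_{x_0}$. For $v\in E_m$, \eqref{e-sumU} gives $J^u_m\le C\ve^\beta J_m$. Then $J_m\le CJ^s_m$ by \eqref{e-triangle}, and $J_m\le CS_0\le CK(x_0)|v|$ by \eqref{e-sumS}. Let $E$ be a limit point of $\{E_m\}$ in the Grassmannian of $N_z$. Every $v\in E$ satisfies $J_k\le CK(x_0)|v|$ for each finite $k$, so $E\subset N^s_z$.

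\medskip\noindent
{\sc Step 2:} If $v\in N^s_z$, then
\begin{equation}\label{e-stable}
S_{x_0}(v)\asymp\int_0^\infty e^{\chi t}|\Phi^t_zv|\,dt,\qquad U_{x_0}(v)\le\tfrac12S_{x_0}(v).
\end{equation}

Indeed $J_\infty<\infty$, so $e^{\chi t_m}|v_m|\to0$. Let $m\to\infty$ along indices at which $x_m$ is a fixed symbol. Then $e^{\chi t_m}(S_m+U_m)\to0$. Now \eqref{e-sumU} gives $U_0+J^u_\infty\le C\ve^\beta J_\infty$. Hence $J^s_\infty\asymp J_\infty$ by \eqref{e-triangle}, and $S_0\asymp J_\infty$ by \eqref{e-sumS}. This proves \eqref{e-stable}.

\medskip\noindent
{\sc Step 3:} $N_z=N^s_z\oplus N^u_z$ and $K(z)\asymp K(x_0)$.

\smallskip
Identities \eqref{e-S} and \eqref{e-U} are interchanged by reversing the edge and swapping $(S,A)$ with $(U,B)$. So we may repeat Steps 1 and 2, summing over $-m\le n<0$ with weights $e^{-\chi t_{n+1}}$. We get $\dim N^u_z\ge\dim N^u_{x_0}$ and, for $v\in N^u_z$,
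\begin{equation}\label{e-unstable}
U_{x_0}(v)\asymp\int_0^\infty e^{\chi t}|\Phi^{-t}_zv|\,dt,\qquad S_{x_0}(v)\le\tfrac12U_{x_0}(v).
\end{equation}
By \eqref{e-stable} and \eqref{e-unstable}, $N^s_z\cap N^u_z=\{0\}$, and the splitting follows by counting dimensions. For $v=v'+v''\in N^s_z\oplus N^u_z$, the same estimates give
$$
\|v\|_{x_0}\asymp\max\{S_{x_0}(v'),U_{x_0}(v'')\}\asymp\|v\|_z.
$$
For arbitrary $v\in\R^\ell$ we have $\|(\Pi_z-\Pi_{x_0})v\|_{x_0}\le CK(x_0)Q_0|v|\le C\ve|v|$. Hence $\|v\|_z\asymp\|\Pi_zv\|_{x_0}=\|v\|_{x_0}+O(\ve|v|)$, and $K(z)\asymp K(x_0)$.

\medskip\noindent
{\sc Step 4:} $R(z)\asymp R(x_0)$.

\smallskip
By definition,
$$R^+(x_n)-e^{-\gamma}R^+(f(x_n))=\int_0^1e^{-\gamma t}K(\vf^t(x_n))\,dt\asymp K(x_n).$$
Changing $f(x_n)$ to $x_{n+1}$ and $e^{-\gamma}$ to $e^{-\gamma\tau_n}$ costs $O(R(x_n)Q_n)=O(\ve)$, whereas $K\ge1$. Using Step 3 for $\sigma^n\un x$, we get
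$$
R^+(x_n)-e^{-\gamma\tau_n}R^+(x_{n+1})\asymp K(x_n)\asymp K(z_n).
$$
Multiply by $e^{-\gamma t_n}$, sum over $0\le n<m$, and let $m\to\infty$ as in Step 2. This yields $R^+(x_0)\asymp\sum_{n\ge0}e^{-\gamma t_n}K(z_n)\asymp R^+(z)$. In the same way, $R^-(x_{n+1})-e^{-\gamma\tau_n}R^-(x_n)\asymp K(z_{n+1})$ yields $R^-(x_0)\asymp R^-(z)$.

\medskip
Applying Step 4 to $\sigma^n\un x$ gives $R(z_n)\asymp R(x_n)$ for all $n$. As $\un x$ is regular, \eqref{e-slow} shows that $z\in\nuh^\#$.
\end{proof}

\defn{The sets $Z(a)$ and the relation $\sim$} For $a\in\cA$, let
$$Z(a)=\{\pi(\un x):\un x\in\Sigma^\#,\ x_0=a\}\subset D_a.$$
Write $a\sim b$ if $Z(a)$ meets $\vf^{[-1,1]}(Z(b))$, and let $\cI_a=\{b:b\sim a\}$. This relation is symmetric, and $a\sim a$ whenever $Z(a)\ne\emptyset$.

\begin{proposition}\label{p-Z}
The following hold.
\begin{enumerate}[{\rm (1)}]
\item {\sc Local finiteness:} Each $\cI_a$ is finite.
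\item {\sc Bowen property:} Let $\un x\in\Sigma$. If $b_n\sim x_n$, $p_n\in Z(b_n)$ and $p_{n+1}\in\vf^{[0,3]}(p_n)$ for all $n$, then $p_n\in\vf^{[-2,2]}(\pi(\sigma^n\un x))$ for all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a\sim b$, and take $q\in Z(b)$ and $|s|\le1$ with $\vf^s(q)\in Z(a)$. By Theorem \ref{t-inverse}, $R(a)\asymp R(\vf^s(q))\asymp R(q)\asymp R(b)$. Discreteness gives (1). Also $Q(a)\asymp Q(b)$, so by Proposition \ref{p-first}(1) every $p\in Z(b)$ satisfies
$$
|\vf^s(p)-a|\le C|p-q|+|\vf^s(q)-a|\le CQ(a)^3\le Q(a)^2.
$$
Thus, after moving each $p_n$ along the flow for a time at most $1$, we can apply Proposition \ref{p-first}(2). This gives (2).
\end{proof}

\section{A selection procedure}

The parameter $\ve$ is now fixed. We know that $\pi_r[\Sigma_r^\#]=\nuh^\#$, but a point may have infinitely many codes. In this section we select finitely many of them, and show that the selection can be read off from the symbols. Fix a total order $<$ on $\cA$, and a point $y\in\nuh^\#$.

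\subsection{Minimal lines}\mbox{}

\defn{The graph $\cG_y$} Its vertices are the pairs $(t,a)\in\R\times\cA$ with $\vf^t(y)\in Z(a)$. There is an edge $(t,a)\to(t',a')$ when $a\to a'$ and $0.9\le t'-t\le1.1$. A \emph{line} is a bi-infinite path $\{(t_n,x_n)\}_{n\in\Z}$ in $\cG_y$, indexed so that $t_0\le0<t_1$. The \emph{window} of a vertex $(t,a)$ is the set of vertices whose time lies in $[t-1,t+1]$.

\medskip
A vertex in the window of $(t,a)$ has its symbol in $\cI_a$, and by \eqref{e-return} it is determined by this symbol. So the window has at most $\#\cI_a$ elements. Every line meets every window.

\begin{lemma}\label{l-lines}
The graph $\cG_y$ has finitely many vertices over each bounded time interval. The map $\{(t_n,x_n)\}\mapsto(\un x,-t_0)$ is a bijection from its lines onto the $\pi_r$--preimages of $y$ in $\Sigma_r^\#$.
\end{lemma}

\begin{proof}
A preimage $(\un x,t)\in\Sigma_r^\#$ defines the line $\{(r_n(\un x)-t,x_n)\}$. By Proposition \ref{p-first}(3) there is at least one such line $L$. Its windows cover all times, which proves the first claim.

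Let $\{(t_n,x_n)\}$ be any line. If $a$ occurs infinitely often in the past of $L$, then $x_n\in\cI_a$ for infinitely many $n<0$, and similarly in the future. So $\un x\in\Sigma^\#$. By the Bowen property with $b_n=x_n$, the point $\vf^{t_n}(y)$ lies in $\vf^{[-2,2]}(\pi(\sigma^n\un x))$. Both $\vf^{t_n}(y)$ and $\pi(\sigma^n\un x)$ are in $D_{x_n}$, so they are equal by \eqref{e-return}. As there are no short periods, $t_{n+1}-t_n=r(\sigma^n\un x)$. Hence the line comes from the preimage $(\un x,-t_0)$.
\end{proof}

A path in $\cG_y$ is determined by its first vertex and its symbols, again by \eqref{e-return}. Between two given vertices there are finitely many paths, and none is a proper initial piece of another, because time increases along edges. We order them by the first symbol at which they differ.

\defn{Minimal paths and lines} A finite path in $\cG_y$ is \emph{minimal} if it is the least path with its endpoints. A line is \emph{minimal} if all of its finite subpaths are minimal.

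\medskip
Subpaths of a minimal path are minimal, since replacing a subpath by a smaller one makes the whole path smaller.

\begin{proposition}\label{p-minimal}
Let $\{(t_n,x_n)\}$ be a line with $x_n=a$ for infinitely many $n<0$ and $x_n=b$ for infinitely many $n>0$. Then $\cG_y$ has at least one minimal line, and at most $\#\cI_a\cdot\#\cI_b$ of them.
\end{proposition}

\begin{proof}
Let $P_k$ be the minimal path from $(t_{-k},x_{-k})$ to $(t_k,x_k)$. By Lemma \ref{l-lines} and a diagonal argument, some subsequence of $\{P_k\}$ is eventually constant over each bounded time interval. Its limit is a minimal line.

Suppose there are $\#\cI_a\cdot\#\cI_b+1$ distinct minimal lines. Choose $i<0<j$, with $x_i=a$ and $x_j=b$, so that these lines are pairwise different over the time interval $(t_i+1,t_j-1)$. Two of them share a vertex in the window of $(t_i,a)$ and also a vertex in the window of $(t_j,b)$. By minimality they coincide between these vertices, a contradiction.
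\end{proof}

\subsection{Recognizing minimal lines}

The next definition involves only $\cG$, $\sim$ and $<$, and not the point $y$.

\defn{Rivals} Let $\un x\in\Sigma$ and $i<j$. A \emph{rival} of $\un x$ on $[i,j]$ is a path $w_0\to\cdots\to w_m$ in $\cG$, with $w_0=x_i$ and $w_1<x_{i+1}$, for which there are integers $m_i=0$, $m_{i+1}=1$, \dots, $m_j=m$ such that
$$
0\le m_n-m_{n-1}\le2\quad\text{and}\quad w_{m_n}\sim x_n\qquad\text{for }i<n\le j.
$$
Let $W_j(\un x)\subset\cI_{x_j}$ be the set of last symbols of the rivals on $[i,j]$, for all $i<j$.

\begin{proposition}\label{p-rival}
A line $\{(t_n,x_n)\}$ is minimal if and only if $x_j\notin W_j(\un x)$ for all $j\in\Z$.
\end{proposition}

\begin{proof}
Suppose the line is not minimal. Take a path smaller than one of its subpaths, and delete their common initial piece. We get a path $\{(t_k',w_k)\}_{0\le k\le m}$ from some $(t_i,x_i)$ to some $(t_j,x_j)$, with $w_1<x_{i+1}$. For $i\le n\le j$, choose $m_n$ so that $t'_{m_n}$ is nearest to $t_n$. Then $m_n$ is nondecreasing and $|t'_{m_n}-t_n|\le0.55$. It follows that $w_{m_n}\sim x_n$ and $0.9(m_n-m_{n-1})\le2.2$. Also $m_{i+1}=1$, since $|t_1'-t_{i+1}|\le0.2$. So $w_0\to\cdots\to w_m$ is a rival, and $x_j\in W_j(\un x)$.

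Conversely, suppose a rival on $[i,j]$ ends at $w_m=x_j$. Prolong it to $\un w\in\Sigma^\#$, using the symbols of $\un x$ before $i$ and after $j$. Extend $\{m_n\}$ to all $n\in\Z$ by unit steps, so that $w_{m_n}=x_n$ for $n\le i$ and for $n\ge j$. The Bowen property applies to the points $p_n=\pi(\sigma^{m_n}\un w)\in Z(w_{m_n})$, and gives
$$p_n=\vf^{t_n+e_n}(y)\quad\text{with }|e_n|\le2.$$
By \eqref{e-return}, $e_i=e_j=0$. Put $t_k'=t_i+r_k(\un w)$. Then $\vf^{t_k'}(y)=\pi(\sigma^k\un w)$, so $\{(t'_k,w_k)\}_{0\le k\le m}$ is a path in $\cG_y$ starting at $(t_i,x_i)$.

The numbers $s_n=t'_{m_n}-t_n-e_n$ satisfy $\vf^{s_n}(y)=y$, $s_i=0$ and $|s_{n+1}-s_n|<20$. As there are no short periods, they all vanish. In particular $t_m'=t_j$, so our path ends at $(t_j,x_j)$. Since $w_1<x_{i+1}$, the line is not minimal.
\end{proof}

\section{A finite-to-one extension}

It remains to present the selected codes as a topological Markov shift. We do so by recording the set $W_j$ next to the symbol $x_j$.

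\subsection{A detailed statement}

Together with Proposition \ref{p-measure}, the following result gives the Main Theorem.

\begin{theorem}\label{t-main}
There are a locally compact topological Markov flow $(\wh\Sigma_{\wh r},\wh\sigma_{\wh r})$ and a map $\wh\pi_{\wh r}:\wh\Sigma_{\wh r}\to M$, with $\wh\pi_{\wh r}\circ\wh\sigma_{\wh r}^t=\vf^t\circ\wh\pi_{\wh r}$ for all $t$, such that:
\begin{enumerate}[{\rm (1)}]
\item $\wh r$ and $\wh\pi_{\wh r}$ are H\"older continuous.
\item $\wh\pi_{\wh r}[\wh\Sigma_{\wh r}^\#]=\nuh^\#$.
\item Suppose $y$ has a preimage in which the symbol $\wh a$ occurs infinitely often in the past and the symbol $\wh b$ occurs infinitely often in the future. Then the number of preimages of $y$ in $\wh\Sigma_{\wh r}^\#$ has a finite bound that depends only on $\wh a$ and $\wh b$.
\end{enumerate}
\end{theorem}

\subsection{Second coding}

For an edge $a\to a'$ and a set $W\subset\cA$, let ${\rm Next}(a,a',W)$ be the set of those $b\in\cI_{a'}$ that satisfy at least one of the conditions:
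\begin{enumerate}[$\circ$]
\item $a\to b$ and $b<a'$.
\item Some path in $\cG$ with $0$, $1$ or $2$ edges leads from $W$ to $b$.
\end{enumerate}
A rival on $[i,j+1]$ is a single edge if $i=j$. Otherwise it is a rival on $[i,j]$ followed by at most two edges. Therefore
\begin{equation}\label{e-next}
W_{j+1}(\un x)={\rm Next}(x_j,x_{j+1},W_j(\un x)).
\end{equation}

\defn{The shift $\wh\Sigma$} Its symbols are the pairs $(a,W)$ with $a\in\cA$ and $W\subset\cI_a\setminus\{a\}$. There is an edge $(a,W)\to(a',W')$ when $a\to a'$ and $W'={\rm Next}(a,a',W)$. Let $\kp:\wh\Sigma\to\Sigma$ forget the second coordinates. Put $\wh r=r\circ\kp$, $\wh\pi=\pi\circ\kp$ and $\wh\pi_{\wh r}(\un u,t)=\vf^t(\wh\pi(\un u))$.

\begin{lemma}\label{l-lift}
The following hold.
\begin{enumerate}[{\rm (1)}]
\item $\wh\Sigma$ is locally compact, and $\wh\Sigma^\#=\kp^{-1}(\Sigma^\#)$.
\item $\kp(\wh\Sigma)=\{\un x\in\Sigma:x_j\notin W_j(\un x)\text{ for all }j\}$.
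\item If $x_n=c$ for infinitely many $n<0$, then $\#\kp^{-1}(\un x)\le2^{\#\cI_c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The degrees of $\cG$ are finite, and finitely many symbols $(a,W)$ lie over each $a$.

\smallskip\noindent
(2) If $x_j\notin W_j(\un x)$ for all $j$, then $\{(x_j,W_j(\un x))\}\in\wh\Sigma$ by \eqref{e-next}. Conversely, let $\{(x_j,V_j)\}\in\wh\Sigma$. By induction on $j-i$, the last symbol of each rival on $[i,j]$ belongs to $V_j$. So $W_j(\un x)\subset V_j$, and $V_j$ does not contain $x_j$.

\smallskip\noindent
(3) Two lifts of $\un x$ that agree at some index agree at all later ones. Hence the members of any finite family of distinct lifts are pairwise different at every sufficiently negative index. Choose such an index $n$ with $x_n=c$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t-main}}

Local compactness is Lemma \ref{l-lift}(1), and the semiconjugacy follows from Proposition \ref{p-first}(1).

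\medskip\noindent
{\bf Parts (2) and (3).} By Theorem \ref{t-inverse} and Lemma \ref{l-lift}(1), the image of $\wh\Sigma_{\wh r}^\#$ is contained in $\nuh^\#$. Let $y\in\nuh^\#$. By Lemma \ref{l-lines}, Proposition \ref{p-rival} and Lemma \ref{l-lift}, the preimages of $y$ in $\wh\Sigma_{\wh r}^\#$ are exactly the pairs $(\un u,-t_0)$, where $\{(t_n,x_n)\}$ is a minimal line of $\cG_y$ and $\un u$ belongs to the nonempty set $\kp^{-1}(\un x)$. Minimal lines exist by Proposition \ref{p-minimal}, which proves (2).

For (3), let $a,b$ be the first coordinates of $\wh a,\wh b$. Every line of $\cG_y$ repeats some symbol $c\in\cI_a$ infinitely often in the past. By Proposition \ref{p-minimal} and Lemma \ref{l-lift}(3), the number of preimages is at most
$$
\#\cI_a\cdot\#\cI_b\cdot\max_{c\in\cI_a}2^{\#\cI_c}.
$$

\noindent
{\bf Part (1).} The map $\kp$ is $1$--Lipschitz, so $\wh r$ and $\wh\pi$ are H\"older continuous. For $n\in\Z$ and $s\in[0,1)$, define
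$$
\Theta(\un u,n+s)=\vf^{s\,\wh r(\sigma^n\un u)}(\wh\pi(\sigma^n\un u)).
$$
This is the lift of $\wh\pi_{\wh r}$ to $\wh\Sigma\times\R$, in rescaled heights. On $\wh\Sigma\times[-1,2]$ it is uniformly H\"older in the first variable and uniformly Lipschitz in the second.

A chain of length $L<1$ in $\wh\Sigma_{\wh r}$ lifts to a chain that starts at a height in $[0,1)$ and stays in $\wh\Sigma\times(-1,2)$. Since $\sigma^{\pm1}$ are $e$--Lipschitz, each horizontal segment of the lift moves the first coordinate by at most $e^2$ times its length. So the endpoints of the lift are within $e^2L$ of each other in both coordinates. Hence $\wh\pi_{\wh r}$ is H\"older continuous for the Bowen--Walters metric. This proves Theorem \ref{t-main}, and with it the Main Theorem. \qed

\end{document}
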